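# Supersonic Chaplygin flow past conical wings without symmetry or attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of conical supersonic flow of a Chaplygin gas past every convex cone, and a large class of star-shaped cones, lying inside the Mach cone of the oncoming stream. This includes the detached delta wing at nonzero incidence. The velocity is continuous across the Mach cone. For the flat wing it blows up at the leading edges at least like the inverse of the distance. We also treat asymmetric thick wings and yawed wings with attached waves.

## 1. Results

### 1.1 The problem

Choose units in which the pressure is $\mathrm{const}-1/\rho$ and Bernoulli's law reads $\rho=(|v|^2-1)^{-1/2}$. A stream with Mach number $M>1$ and direction $e\in S^2$ has velocity $v_\infty=e/\cos\mu$, where $\sin\mu=1/M$.

The body is the cone over a compact set $K\subset S^2$. A conical potential $\Phi(x)=|x|\,w(\omega)$, with $\omega=x/|x|$, has velocity $v=w\omega+\nabla w$. Conservation of mass becomes
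$$\operatorname{div}(\rho\nabla w)+2\rho w=0,\qquad \rho=(w^2+|\nabla w|^2-1)^{-1/2}.\tag{1}$$
Derivatives, distances, segments and discs $B_r(x)$ refer to $S^2$, and all discs have radius less than $\pi/2$.

An *elliptic solution* is a smooth solution of (1) with $w>1$. A uniform state $w=\eta\cdot\omega$, with $|\eta|>1$, is an elliptic solution in its Mach cap $D_\eta=\{\eta\cdot\omega>1\}$. The oncoming stream has Mach cap $D=B_\mu(e)$.

A *flow past $K$* is a locally Lipschitz function $w$ on $S^2\setminus K$ such that $|v|>1$ a.e., $\rho\nabla w\in L^\infty$, $\rho w\in L^1$, and
$$\int_{S^2\setminus K}(\rho\nabla w\cdot\nabla\varphi-2\rho w\varphi)=0\quad\text{for all }\varphi\in W^{1,1}(S^2\setminus K)\cap L^\infty.\tag{2}$$
This identity contains the Rankine–Hugoniot condition and the slip condition. For a plate it imposes slip on each face separately.

If $K\subset\overline D$, a flow is *admissible* if it equals $v_\infty\cdot\omega$ outside $D$ and is an elliptic solution in $D\setminus K$. This is the flow pattern sought in [1, §5.1] and [2].

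### 1.2 Previous results

Serre [3] solved the Dirichlet problem for (1) in convex domains and related it to minimal surfaces in hyperbolic space.

Long and Yi [1] treated the flat delta wing with incidence $\alpha$ and sweep $\sigma$. Here $e=(\sin\alpha,0,\cos\alpha)$ and $K$ is the segment with ends $(0,\pm\cos\sigma,\sin\sigma)$. On the compression side they proved existence for
$$\alpha<\alpha_0=\mu,\qquad \sigma\le\sigma_0=\arcsin(\cos\mu/\cos\alpha).$$
On the expansion side they require $\alpha<\pi/2-\mu$ and $\sigma<\sigma_0'$, where $\sigma_0'<\sigma_0$. They also treated symmetric diamond wings with attached shocks. They left open the detached case $\sigma>\sigma_0$ and the case of asymmetric thick wings [1, §5].

The best later results I know are these.

* Long [2] solved the detached problem for doubly symmetric diamond wings at **zero incidence**. He explicitly leaves nonzero incidence open, because of the re-entrant corners.
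* Han, Long and Yuan [4] treated $\Lambda$-shaped wings with **attached** shocks.
* Li, Qu, Su and Yuan [5] treated circular cones at zero incidence.

For the related unsteady diffraction problem at a re-entrant corner, nonexistence of regular solutions is proved in [6, 7]. The Chaplygin result [7] assumes continuity of the velocity across the sonic arc.

### 1.3 New results

We use the following condition.

**(S)** There is $p\in K$ such that, for every $\omega\in K$, we have $p\cdot\omega>0$ and the segment from $p$ to $\omega$ lies in $K$.

Every nonempty compact convex $K\subset\{e\cdot\omega>0\}$ satisfies (S). Indeed, if $p$ maximizes $e\cdot\omega$ on $K$, then $(e\cdot p)(p\cdot\omega)\ge e\cdot\omega>0$ on $K$. If $M>\sqrt2$, every star-shaped $K\subset\overline D$ satisfies (S).

**Theorem 1.** *Let $M>1$. Let $K\subset\overline D$ satisfy (S), with $\mathcal H^1(\partial K)<\infty$ and $K\cap\partial D$ finite. Then there is exactly one admissible flow past $K$. The function $w$ is bounded, and:*

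*(a) Near each point of $\partial D\setminus K$, with $d=\operatorname{dist}(\cdot,\partial D)$,*
$$|w-v_\infty\cdot\omega|\le Cd^{3/2},\qquad |v-v_\infty|\le Cd^{1/2}.$$
*Thus the "detached shock" has zero strength.*

*(b) Up to the interior of each flat face of the body, $w$ is smooth and greater than $1$, and the slip condition holds classically.*

In particular, the flat delta wing problem is uniquely solvable, on both sides of the wing, for **all $0\le\alpha<\alpha_0$ and all $\sigma_0\le\sigma<\pi/2$**. Theorem 1 also removes the restrictions on incidence, symmetry and diamond shape from [2].

The next theorem shows that the Lipschitz class used in [1, 2, 4] is too small for this problem.

**Theorem 2.** *Let $K\subset D$ be a nondegenerate segment whose great circle does not contain $e$. At one of its ends $P$, the admissible flow satisfies, for some $c>0$ and all small $r$,*
$$\operatorname*{osc}_{\partial B_r(P)\setminus K}w\ge c,\qquad\text{and hence}\qquad \sup_{\partial B_r(P)\setminus K}|v|\ge \frac{c}{2\pi r}.$$
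*For the delta wing with $0<\alpha<\alpha_0$ and $\sigma_0<\sigma<\pi/2$, this holds at both leading edges.*

We now let edges protrude from the Mach cone. Let $K\subset\{e\cdot\omega>0\}$ be a convex polygon. A segment is allowed and counts as a polygon with two sides. Call a vertex *supersonic* if it lies outside $\overline D$. Assume:

**(H1)** Every side of $K$ meets $D$.

Let $P$ be a supersonic vertex and $E$ a side at $P$, with unit normal $n$ pointing into the gas. By (H1) there is exactly one segment $PT$ tangent to $\partial D$ at a point $T$ with $n\cdot T>0$. For every such pair $(P,E)$, assume:

**(H2)** The angle $\beta$ between $E$ and $PT$ is less than $\pi/2$.

This is the no-cavitation condition of [1]. Write $v_\infty=T+m\tan\mu$, so that $m$ is a unit normal to $PT$. The state behind the plane wave $PT$ is
$$\eta=T+\kappa m,\qquad \kappa=\frac{n\cdot T}{\cos\beta}>0.\tag{3}$$
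Since $m\cdot n=-\cos\beta$, we have $\eta\cdot n=0$. Finally assume:

**(H3)** $E$ meets $D_\eta$.

This says that the uniform region ends before the next vertex. Let $\Delta_{P,E}$ be the closed triangle with vertices $P$, $T$, $\eta/|\eta|$, with $D_\eta$ removed. Put
$$\mathcal D=\operatorname{int}\operatorname{conv}(D\cup K),\qquad \Omega=\mathcal D\setminus\Big(K\cup\bigcup\Delta_{P,E}\Big).$$

**Theorem 3.** *Under (H1)–(H3) there is exactly one flow past $K$ that equals $v_\infty\cdot\omega$ outside $\mathcal D$, equals the corresponding $\eta\cdot\omega$ in each $\Delta_{P,E}$, and is an elliptic solution in $\Omega$. Its velocity is bounded outside any neighbourhood of the non-supersonic vertices. It is continuous across the open circular arcs of $\partial\Omega\setminus K$.*

This covers the asymmetric thick wing of [1, §5.2]. It also covers yawed wings with one attached and one detached edge.

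Some geometric hypothesis on $K$ is necessary.

**Proposition 4.** *Let $B$ be a disc with $\overline B\subset D$, and let $K$ be $\partial B$ minus a sufficiently short open arc. Then there is no admissible flow past $K$.*

Uniqueness is asserted only within the stated flow patterns. Theorem 3 says nothing when (H2) fails, as it does for the expansion side of the plate with $\sigma_0'\le\sigma<\sigma_0$.

**Method.** The existence proof uses no global gradient estimate. It rests on a strictly convex formulation of (1) and on a global barrier that excludes vacuum.

Several tools are borrowed. The substitution $w=\cosh z$, the linear barriers and the hyperbolic interpretation come from [3]. The interior gradient estimate follows Korevaar [8]. Discarding finitely many boundary points in a comparison argument is a device of Concus and Finn [9]. Estimate (a) is the counterpart of known expansions of minimal surfaces at infinity [10], and we prove it directly. Theorem 2 uses the Liouville argument of Berestycki, Caffarelli and Nirenberg [11].

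## 2. Local theory and comparison

Equation (1) is equivalent to
$$\big((w^2-1+|\nabla w|^2)I-\nabla w\otimes\nabla w\big):(\nabla^2w+wI)=0.\tag{4}$$
For $w>1$ put
$$w=\cosh z,\quad W=\sqrt{1+|\nabla z|^2},\quad X=\frac{\nabla z}{W},\quad f=\frac{2\coth z}{W},\quad u=\coth z,$$
with $z>0$. We pass freely between $w$, $z$ and $u$. Note that $u$ decreases as $w$ increases.

We have $X=\rho\nabla w$, $|X|<1$ and $f=2\rho w$, so (1) reads $\operatorname{div}X+f=0$. Define
$$F(u,\xi)=\sqrt{(u^2-1)^2+|\xi|^2}\qquad\text{on }(1,\infty)\times\mathbb R^2.$$
This function is strictly convex. Indeed, $u^2-1$ is positive and strictly convex, while $\sqrt{s^2+|\xi|^2}$ is convex and, for $s>0$, strictly increasing in $s$ and strictly convex in $\xi$.

At $(u,\nabla u)$ we have $F=W/\sinh^2z$, $F_\xi=-X$ and $F_u=f$. Hence
$$\mathcal E(z;\varphi):=\int(X\cdot\nabla\varphi-f\varphi)=-\int DF(u,\nabla u)\cdot(\varphi,\nabla\varphi).\tag{5}$$

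**Lemma 5.**

*(a) On a disc, the difference between an elliptic solution and any linear function $\eta\cdot\omega$ is nonnegative (nonpositive) if it is so on the boundary. In particular, an elliptic solution near $\overline{B_r(x)}$ satisfies $w(x)\ge1/\cos r$.*

*(b) For smooth $g>1$ on $\partial B_r(x)$ there is an elliptic solution in $B_r(x)$, Lipschitz on the closure, with boundary values $g$. It satisfies $\min g\le w\le\max g/\cos r$.*

*(c) A family of elliptic solutions that is locally uniformly bounded, and locally uniformly bounded away from $1$, is precompact in $C^\infty_{\rm loc}$.*

*Proof.* (a) Project the hemisphere about the centre $x$ of the disc from the origin to the tangent plane, and put $\psi=w/(x\cdot\omega)$. Then (4) becomes an elliptic equation $a^{ij}\psi_{ij}=0$, and linear functions become affine functions. Apply the maximum principle. For the last assertion compare with $x\cdot\omega/\cos r$.

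(b) We use the following result [12, §12.4]. A planar elliptic equation $a^{ij}(\cdot,\psi,D\psi)\psi_{ij}=0$ with locally Hölder coefficients has a classical solution with bounded gradient for any boundary data satisfying the bounded slope condition. Smooth data on a circle satisfy that condition.

Apply this to (4) with $w^2-1$ replaced by $\max\{w^2-1,(\min g)^2-1\}$. The maximum principle for $\psi$ gives $w>0$. At an interior minimum of $w$ the matrix $\nabla^2w+wI$ would be positive definite, which is impossible. So $w\ge\min g$ and the modification is inactive. The upper bound follows from (a).

(c) By standard elliptic theory it suffices to bound $|\nabla z(x)|$ when $0<m_1\le z\le m_2$ on $\overline{B_R(x)}$.

Let $\Sigma$ be the graph of $z$ in the product $S^2\times\mathbb R$, with upward normal $\nu$. Put $\Theta=1/W$ and $b=2\coth z$. The mean curvature is $H=-b\Theta$, and the standard identities are
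$$\Delta_\Sigma z=H\Theta,\qquad \Delta_\Sigma\Theta=-(|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu))\Theta-\nabla_\Sigma H\cdot\nabla_\Sigma z.$$
Since $\operatorname{Ric}\ge0$ and $b'(z)<0$, the operator $L=\Delta_\Sigma-b\nabla_\Sigma z\cdot\nabla_\Sigma$ satisfies $L\Theta\le0$ and $Lz=-b$.

Let $\phi=1-\operatorname{dist}(\cdot,x)^2/R^2-z/(2m_2)$. Then $|L\phi|\le C_0(m_1,m_2,R)$, $\phi(x)\ge\frac12$, and $\phi<0$ on $\partial B_R$. Fix $\lambda>36m_2^2C_0$.

The function $(e^{\lambda\phi}-1)/\Theta$ has a positive interior maximum at some point $y$. There $Le^{\lambda\phi}\le0$, so $\lambda|\nabla_\Sigma\phi|^2\le C_0$. If $|\nabla z(y)|\ge\max\{1,8m_2/R\}$, differentiation in the direction of steepest ascent gives
$$|\nabla_\Sigma\phi|\ge \frac1W\Big(\frac{|\nabla z|}{2m_2}-\frac2R\Big)\ge\frac1{6m_2},$$
a contradiction. So $W(y)$ is bounded, and $W(x)\le e^\lambda W(y)/(e^{\lambda/2}-1)$. ∎

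**Lemma 6.** *Let $w$ be an elliptic solution in an open set $G$ with $\mathcal H^1(\partial G)<\infty$. Then $f\in L^1(G)$. Moreover $g(z)\in W^{1,1}(G)$ for every bounded, monotone, Lipschitz, piecewise $C^1$ function $g$.*

*Proof.* Cover $\partial G$ by finitely many discs of radius less than $1/j$, with the sum of the radii bounded independently of $j$. This gives Lipschitz cutoffs $\chi_j$, compactly supported in $G$, with $0\le\chi_j\le1$, $\chi_j\to1$ and $\int|\nabla\chi_j|\le C$.

Testing the equation with $\chi_j$ gives $\int f\le C$. Testing with $\chi_jg(z)$ gives $\int|g'(z)||\nabla z|^2/W<\infty$. Finally, $|\nabla z|\le1+|\nabla z|^2/W$. ∎

For closed $\Lambda\subset\partial G$, let $\mathcal T(G,\Lambda)$ be the set of $\varphi\in W^{1,1}(G)\cap L^\infty$ that vanish near $\Lambda$. We say that a solution *slips off $\Lambda$* if $\mathcal E(z;\varphi)=0$ for all such $\varphi$.

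A finite set of points can be cut out by cutoffs $\zeta_j\to1$ with $\int|\nabla\zeta_j|\to0$. Since $X$ is bounded and $f\in L^1$, the identity $\mathcal E(z;\varphi)=0$ extends to bounded $W^{1,1}$ functions that vanish near all but finitely many points of $\Lambda$.

**Lemma 7 (comparison).** *Let $\mathcal H^1(\partial G)<\infty$, and let $w_1,w_2$ be elliptic solutions in $G$ that slip off $\Lambda$. If $\limsup(w_1-w_2)\le0$ at all but finitely many points of $\Lambda$, then $w_1\le w_2$.*

*Proof.* Fix $\delta>0$. Put $u_1=\coth z_1$, $u_2=\coth(z_2+\delta)$ and
$$\varphi=(u_2-u_1)^+=(u_2-\min\{u_1,\coth\delta\})^+.$$
By Lemma 6, $\varphi\in W^{1,1}\cap L^\infty$. It vanishes near all but finitely many points of $\Lambda$, since $\operatorname{arcosh}$ is uniformly continuous.

Thus $\mathcal E(z_1;\varphi)=0$. Since $\coth$ is decreasing, $\mathcal E(z_2+\delta;\varphi)\ge\mathcal E(z_2;\varphi)=0$. With $a_i=(u_i,\nabla u_i)$, (5) gives
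$$\int_{\{u_2>u_1\}}(DF(a_2)-DF(a_1))\cdot(a_2-a_1)\le0.$$
The integrand is positive by strict convexity. So the open set $\{u_2>u_1\}$ is empty, that is, $z_1\le z_2+\delta$. Let $\delta\to0$. ∎

## 3. The mixed boundary value problem

**Proposition 8.** *Let $K$ satisfy (S). Let $\Omega\subset S^2\setminus K$ be open, with $\overline\Omega\subset\{e\cdot\omega>0\}$ and $\mathcal H^1(\partial\Omega)<\infty$. Let $\Gamma$ be the closure of $\partial\Omega\setminus K$. Suppose there is a finite set $Z$ such that each point of $\Gamma\setminus Z$ lies outside $K$ and has a neighbourhood in which $\Omega$ coincides with some cap $D_\eta$.*

*Then there is exactly one elliptic solution in $\Omega$ that slips off $\Gamma$ and tends to $1$ on $\Gamma\setminus Z$. It is bounded.*

Uniqueness follows from Lemma 7. The rest of this section proves existence. Write $\mathcal T=\mathcal T(\Omega,\Gamma)$.

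### 3.1 A global barrier

**Lemma 9.** *There is a smooth function $z^*\ge1$ near $\overline\Omega$ with $\mathcal E(z^*;\varphi)\ge0$ for all nonnegative $\varphi\in\mathcal T$.*

*Proof.* Choose $t_0>0$ with $p\cdot\omega>t_0$ on $K$. Let $a:(0,\infty)\to[0,\infty)$ be smooth and nonincreasing, with $a(0+)=\infty$ and $a=0$ on $[t_0,\infty)$. On $\{e\cdot\omega>0\}$ the equation
$$(p+a(h)e)\cdot\omega=h$$
defines a unique smooth function $h>0$. We have $h=p\cdot\omega$ wherever $p\cdot\omega\ge t_0$.

Differentiate the equation twice along a geodesic with initial unit tangent $\tau\perp\nabla h$. This gives
$$\nabla^2h(\tau,\tau)=-\frac{h}{1-a'(h)\,e\cdot\omega}<0.$$
In particular $\Delta h<0$ at critical points of $h$. By compactness there are $c,C>0$ such that, on $\overline\Omega$,
$$\nabla^2h(\nabla^\perp h,\nabla^\perp h)\le-c|\nabla h|^2,\qquad \Delta h\le-c+C|\nabla h|^2.$$
Put $z^*=1+\lambda h$, with associated quantities $W^*,X^*,f^*$. Since $2\coth1<3$,
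$$\begin{aligned}(W^*)^3(\operatorname{div}X^*+f^*)&\le\lambda\Delta h+\lambda^3\nabla^2h(\nabla^\perp h,\nabla^\perp h)+3(1+\lambda^2|\nabla h|^2)\\&\le(3-c\lambda)+(C\lambda+3\lambda^2-c\lambda^3)|\nabla h|^2.\end{aligned}$$
This is nonpositive for large $\lambda$.

It remains to show that $\int_\Omega\operatorname{div}(\varphi X^*)\ge0$. Extend $\varphi$ by zero to $K^c=S^2\setminus K$. The extension lies in $W^{1,1}(K^c)$.

Let $\theta\ge0$ be a smooth cutoff supported in $\{e\cdot\omega>0\}$ and equal to $1$ near $\overline\Omega$. Let $\Psi_t$ be the flow of $-\theta X^*$. The backward flow moves points of $K$ along geodesics towards $p$, so it preserves $K$ by (S). Hence $\Psi_t(K^c)\subset K^c$ for $t\ge0$, and
$$\int_{K^c}(\varphi\circ\Psi_t)\operatorname{Jac}\Psi_t=\int_{\Psi_t(K^c)}\varphi\le\int_{K^c}\varphi.$$
The right derivative of the left side at $t=0$ is $-\int_\Omega\operatorname{div}(\varphi X^*)$, which is therefore nonpositive. ∎

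### 3.2 Minimization

Fix $\varepsilon\in(0,1)$. Put $k=\coth\varepsilon$ and $u^*=\coth z^*$, so that $1<\min_{\overline\Omega}u^*$ and $u^*<k$. Consider
$$J(u)=\int_\Omega F(u,\nabla u)\quad\text{on the convex set}\quad\mathcal A=\{u:\ u-k\in\mathcal T,\ \operatorname{ess\,inf}u>1\}.$$
Call a minimizing sequence *good* if its values lie in a fixed compact subset of $(1,\infty)$.

**Step 1: good sequences exist.** Replacing $u$ by $\min\{u,k\}$ does not increase $J$. By convexity, (5) and Lemma 9,
$$J(u)-J(\max\{u,u^*\})\ge\mathcal E(z^*;(u^*-u)^+)\ge0.\tag{6}$$
So there is a minimizing sequence with $u^*\le u_j\le k$.

**Step 2: all good sequences have the same limit.** For a good sequence put $a_j=(u_j,\nabla u_j)$. Since $\mathcal A$ is convex,
$$\int_\Omega\Big[\tfrac12F(a_i)+\tfrac12F(a_j)-F\big(\tfrac{a_i+a_j}2\big)\Big]\to0\qquad(i,j\to\infty).$$
The integrand is nonnegative. By strict convexity and compactness, it is at least $c(R,\delta)>0$ where $|\nabla u_i|,|\nabla u_j|\le R$ and $|a_i-a_j|\ge\delta$. Also $|\{|\nabla u_j|>R\}|\le C/R$.

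Hence $(a_j)$ is Cauchy in measure. By interlacing two sequences, its limit $(u_\varepsilon,\xi_\varepsilon)$ is the same for all good sequences. In particular $u^*\le u_\varepsilon\le k$. Fatou's lemma gives $\xi_\varepsilon\in L^1$.

**Step 3: the limit is a smooth solution.** Let $B\Subset\Omega$ be a disc. By local mollification we may take a good sequence that is smooth near $\overline B$. Replace $u_j$ in $B$ by the solution of Lemma 5(b) with the same boundary values.

By convexity this does not increase $J$. By the bounds in Lemma 5(b), the new sequence is good. By Lemma 5(c), a subsequence converges in $C^\infty_{\rm loc}(B)$. Step 2 now shows that $u_\varepsilon$ is a smooth solution in $B$ and that $\xi_\varepsilon=\nabla u_\varepsilon$.

**Step 4: the limit slips off $\Gamma$.** Let $\varphi\in\mathcal T$ and let $|t|$ be small. Then $u_j+t\varphi\in\mathcal A$, and the integrands of $J(u_j+t\varphi)$ and $J(u_j)$ differ by at most $C|t|(|\varphi|+|\nabla\varphi|)$. Dominated convergence gives
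$$J(u_\varepsilon+t\varphi)-J(u_\varepsilon)=\lim_j\,[J(u_j+t\varphi)-J(u_j)]\ge0.$$
Differentiating at $t=0$ yields $\mathcal E(z_\varepsilon;\varphi)=0$.

**Step 5: a barrier at $\Gamma$.** Let $x\in\Gamma\setminus Z$, with inner unit normal $n$. Choose $r$ so that $\overline{B_r(x)}$ misses $K$ and $\Omega$ coincides with a cap $D_\eta$ near $\overline{B_r(x)}$. Then $\eta=x+bn$ with $b>0$, and $b\,n\cdot\omega>\frac12|\omega-x|^2$ in $D_\eta$.

So for large $A$, independent of $\varepsilon$, the function $l=(x+An)\cdot\omega$ exceeds $1$ in $\Omega\cap B_r$ and exceeds $\cosh z^*$ on $\overline\Omega\cap\partial B_r$.

Let $V\le k$ be the $u$-variable of the solution $l\cosh\varepsilon$. For the sequence of Step 1, the function $(V-u_j)^+$ has compact support in $\Omega\cap B_r$. As in (6), replacing $u_j$ there by $\max\{u_j,V\}$ does not increase $J$. By Step 2,
$$w_\varepsilon\le l\cosh\varepsilon\quad\text{in }\Omega\cap B_r(x).\tag{7}$$

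**Step 6: the limit $\varepsilon\to0$.** By Lemma 5(a) and Step 2,
$$1/\cos\operatorname{dist}(\cdot,\partial\Omega)\le w_\varepsilon\le\cosh z^*.$$
A subsequence therefore converges in $C^\infty_{\rm loc}(\Omega)$ to a bounded elliptic solution $w$. By (7), $w\to1$ on $\Gamma\setminus Z$.

To pass to the limit in the slip condition, we must exclude concentration of $f_\varepsilon$ on the body. Note that
$$F_\xi\cdot\xi+uF_u=\frac{|\xi|^2+2u^2(u^2-1)}F\ge F\ge u^2-1.$$
Let $\chi\ge0$ be smooth and vanish near $\Gamma$. Testing with $\chi^2u_\varepsilon\in\mathcal T$ gives
$$\int\chi^2(u_\varepsilon^2-1)\le2\int\chi u_\varepsilon|\nabla\chi|.$$
So $\chi u_\varepsilon$ is bounded in $L^2$. Since $0<f_\varepsilon\le2u_\varepsilon$ and $|X_\varepsilon|<1$, Vitali's theorem gives $\mathcal E(z;\varphi)=0$ for all $\varphi\in\mathcal T$. This proves Proposition 8. ∎

## 4. Boundary regularity

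**Lemma 10 (walls).** *Let $G\subset B_r(x)$ be a sector with vertex $x$, radius $r$ and opening at most $2\pi$. Let $w$ be a bounded elliptic solution in $G$ that slips off $\partial G\cap\partial B_r$. Let $m_-$ and $m_+$ be the lower and upper limits of $w$ on that arc. Then*
$$m_-\frac{x\cdot\omega}{\cos r}\le w\le m_+\frac{x\cdot\omega}{\cos r}\quad\text{in }G.\tag{8}$$
*If $G$ is a half-disc, the even reflection of $w$ is an elliptic solution near $x$.*

*Proof.* Since $m_\pm\ge1$, both bounds in (8) are elliptic solutions. They have zero flux through the radii of $B_r$. So Lemma 7 gives (8).

Now let $G$ be a half-disc. By (8), after decreasing $r$ we have $1+c\le w\le C$ in $G$, and $w$ is continuous up to the open semicircle. Extend its boundary values evenly to a function $g$ on $\partial B_r$. Choose smooth even functions $g_j$, with the same bounds, that converge to $g$ locally uniformly away from the two ends of the diameter.

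The corresponding solutions from Lemma 5(b) are even, by Lemma 7. A subsequence converges to an even elliptic solution $\tilde w$ in $B_r$.

Let $y\in\partial B_r$ be a point other than those two ends, with inner normal $n$. Given $\delta>0$, for large $A$ the linear functions $\big((g(y)\pm\delta)y\pm An\big)\cdot\omega$ bound $g_j$ above and below for all large $j$. By Lemma 5(a), $\tilde w\to g(y)$ at $y$.

Being even, $\tilde w$ slips off the semicircle in $G$. Lemma 7 gives $\tilde w=w$. ∎

**Proposition 11 (sonic arcs).** *Let $\gamma$ be a convex $C^1$ curve consisting of two circular arcs of radii less than $\pi/2$ that meet at $x$. Let $w$ be a bounded elliptic solution near $x$ on the convex side of $\gamma$, with $w\to1$ on $\gamma\setminus\{x\}$. Then $w$ is Lipschitz near $x$.*

*If both arcs lie on one circle $\partial D_\eta$, then near $x$, with $d=\operatorname{dist}(\cdot,\gamma)$,*
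$$|w-\eta\cdot\omega|\le Cd^{3/2},\qquad|v-\eta|\le Cd^{1/2}.$$

*Proof.* Let $G$ be the part of a small disc $B_r(x)$ on the convex side of $\gamma$.

**Step 1: linear bounds.** For $y\in\gamma$ near $x$, with inner normal $n_y$, we have $n_y\cdot\omega\ge c|\omega-y|^2$ on $G$. Lemma 7 with $\Lambda=\partial G$ gives $w\le(y+An_y)\cdot\omega$, with $A$ independent of $y$.

Lemma 5(a), applied in interior tangent discs of a fixed radius $r_0$, gives $w\ge\cos(r_0-d)/\cos r_0$. After decreasing $r$, we therefore have in $G$
$$c_1d\le w-1\le C_1d,\qquad z\asymp d^{1/2}.\tag{9}$$

**Step 2: the minimal surface.** In Minkowski space $\mathbb R^{1,3}$ put
$$Y=(Y_0,Y')=\frac{(\cosh z,\ \omega)}{\sinh z},\qquad N=\rho\,(1,v).$$
Then $Y$ parametrizes a surface $S$ in the hyperboloid $\mathbb H^3$, with unit normal $N$ and metric $(d\omega^2+dz^2)/\sinh^2z$. Its area element is $F$, so $S$ is minimal by (5). Hence
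$$\Delta_SY=2Y,\qquad\Delta_SN+|\mathrm{II}|^2N=0.\tag{10}$$
In particular $\rho$ is a positive supersolution for the Jacobi operator $\Delta_S+|\mathrm{II}|^2-2$. So $S$ is stable.

Along a path in $S$ we have $|dz|,|d\omega|\le\sinh z\,ds$. Fix $L>0$. If the centre of an intrinsic ball of radius $L$ lies over a point close enough to $x$, then (9) shows that the ball is relatively compact in $S$. On it, $z$ varies by at most a factor $C_L$.

We use Schoen's curvature estimate [13], in the form given in [14]: a two-sided stable minimal surface in $\mathbb H^3$ satisfies $|\mathrm{II}|\le C$ at intrinsic distance at least $1$ from its boundary. Thus $S$ has uniformly bounded local geometry over points near $x$. On the balls just described, Harnack's inequality and interior gradient estimates for the equations (10) hold with constants depending only on $L$.

**Step 3: the Lipschitz bound.** Since $|v|^2=1+\rho^{-2}$, it suffices to bound $\rho$ from below near $x$. Suppose instead that $\omega_j\to x$ and $\rho(\omega_j)\to0$.

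Put $s_j=w(\omega_j)-1$, $\lambda=2C_1/c_1$ and $L=\log\lambda$. By Harnack's inequality, $|\nabla w|\to\infty$ uniformly on the intrinsic $L$-ball about $Y(\omega_j)$. In particular $|\nabla z|\ge1$ there.

Follow the gradient line of $w$ from $\omega_j$ until $w-1=\lambda s_j$. While its lift stays in the ball, its intrinsic length is at most $\sqrt2\int dz/z\le L/\sqrt2$. So it does stay in the ball, and its spherical length is $o(s_j)$. At its end, (9) gives
$$\lambda s_j\le C_1\big(d(\omega_j)+o(s_j)\big)\le\big(C_1/c_1+o(1)\big)s_j,$$
a contradiction.

**Step 4: a single circle.** Put
$$\ell=Y_0-\eta\cdot Y'=\frac{w-\eta\cdot\omega}{\sinh z}.$$
Then $\Delta_S\ell=2\ell$, and $|\ell|\le Cz$ by (9).

Let $y_1,y_2$ be the two points of $\gamma\cap\partial B_r$, and put
$$b_i=Y_0-y_i\cdot Y'=\frac{w-y_i\cdot\omega}{\sinh z}>0.$$
Since $(1,y_i)$ is a null vector, $|\nabla_Sb_i|\le b_i$. Therefore
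$$\Delta_Sb_i^{-2}=-4b_i^{-2}+6b_i^{-4}|\nabla_Sb_i|^2\le2b_i^{-2}.$$
The circle $\partial B_r$ meets $\gamma$ transversally, so $|\omega-y_i|\le Cd$ on it near $y_i$. Hence $b_i$ is bounded there, and $b_1^{-2}+b_2^{-2}\ge c>0$ on $\partial G\setminus\gamma$. On $\gamma$ we have $\ell\to0$.

The maximum principle for $\Delta_S-2$ now gives $|\ell|\le C(b_1^{-2}+b_2^{-2})$ in $G$. In $G\cap B_{r/2}$ we have $b_i\ge c/z$, so $|\ell|\le Cz^2$. By Step 2, also $|\nabla_S\ell|\le Cz^2$ near $x$.

Finally, $|\nabla\ell|\le W|\nabla_S\ell|/\sinh z$, and Step 3 gives $W\le C/z$. Thus
$$|w-\eta\cdot\omega|\le Cz^3,\qquad|\nabla(w-\eta\cdot\omega)|=|\nabla(\ell\sinh z)|\le Cz^2W\le Cz.$$
Together with (9), this proves the proposition. ∎

## 5. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Apply Proposition 8 with $\Omega=D\setminus K$, $\Gamma=\partial D$ and $Z=K\cap\partial D$. Extend the solution by $v_\infty\cdot\omega$. Proposition 11 gives (a), so $\rho\nabla w$ is continuous across $\Gamma\setminus Z$. Lemma 6 gives $\rho w\in L^1$.

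To verify (2), cut the finite set $Z$ out of the test function and use a partition of unity. Each piece belongs to $\mathcal T$, or is supported outside $\overline D$, or is supported near a point of $\Gamma\setminus Z$. In each case its contribution vanishes. Statement (b) follows from (2) and Lemma 10.

Conversely, an admissible flow tends to $1$ on $\Gamma\setminus Z$ and slips off $\Gamma$. It is therefore unique. ∎

### Proof of Theorem 3

**The geometry of $\Omega$.** Project from the origin to the tangent plane at $e$. Segments remain segments, and $D$ becomes a round disc.

The segment joining two supersonic vertices meets $D$. For a side this is (H1). For a diagonal, each of the two boundary chains it determines contains a point of $D$, and the segment between those points crosses the diagonal.

It follows that the closed arcs of $\partial D$ visible from distinct supersonic vertices are disjoint. To each supersonic vertex $P$ associate the kite spanned by $e$, $P$ and the two tangent points. Distinct kites meet only at $e$, and $\overline{\mathcal D}$ is the union of $\overline D$ and the kites.

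Fix a pair $(P,E)$ and put $O=\eta/|\eta|$. The cap $D_\eta$ is tangent to $\partial D$ and to $PT$ at $T$. Its centre $O$ lies on the ray from $P$ along $E$. By (H3), this ray first meets $\partial D_\eta$ at an interior point $Q$ of $E$. Thus $\Delta_{P,E}$ is bounded by $PT$, $PQ$ and the arc $TQ$ of $\partial D_\eta$, and it lies in the triangle $PTQ$.

We claim that $\Delta_{P,E}$ lies in the kite of $P$ and omits $e$.

* If $\kappa\le\tan\mu$, then $O$ lies on the segment $Te$, and the claim follows.
* If $\kappa>\tan\mu$, then $D\subset D_\eta$. So $Q$ lies between $P$ and the first point of $E$ on $\partial D$. Hence the triangle $PTQ$ lies in the kite, while $e\in D_\eta$.

The two regions at the same vertex lie on opposite sides of $K$. So the regions $\Delta_{P,E}$ are pairwise disjoint outside $K$.

Consequently $\Gamma$ consists of the arcs $TQ$ and the arcs of $\partial D$ between the kites. Proposition 8 applies, with $Z$ consisting of the points $T$, the points $Q$, and the vertices of $K$ on $\partial D$.

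**The flow.** Extend the solution in $\Omega$ by the prescribed uniform states. Across each wave $PT$ the potential is continuous by (3). On both sides of the wave we have $\rho\,v\cdot m=1$. On $PQ$ we have $\eta\cdot n=0$. Across $\Gamma\setminus Z$ the velocity is continuous by Proposition 11.

Identity (2) now follows as in Theorem 1, after cutting out $Z$ and the vertices. Uniqueness follows from Proposition 8.

The velocity is bounded near each $T$ by Proposition 11, and near the faces adjacent to $\Omega$ by Lemma 10. Near $Q$, reflect $w$ across $E$. The cap $D_\eta$ is symmetric under this reflection, so Lemma 10 gives an elliptic solution in $D_\eta$ near $Q$. Proposition 11 applies to it and bounds the velocity. ∎

## 6. Proof of Theorem 2

Let $K$ lie in the plane $n\cdot x=0$, so that $n\cdot v_\infty\ne0$. Suppose that at both ends the oscillation of $w$ on $\partial B_r\setminus K$ tends to zero along some sequence $r\to0$. By (8), $w$ then has a limit at each end, and this limit exceeds $1$. We shall show that $v\equiv v_\infty$.

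**The ends have zero capacity on $S$.** Let $z_0>0$ be the limit of $z$ at an end $P$. Near $P$, the function $f$ is bounded and $z\in W^{1,1}$ by Lemma 6.

Let $\chi$ be a cutoff equal to $1$ on $B_s(P)$ and supported in $B_{2s}(P)$, with $|\nabla\chi|\le2/s$. Test (2) with $\chi\max\{-s,\min\{z-z_0,s\}\}$. This gives
$$\int_{B_s\cap\{|z-z_0|<s\}}\frac{|\nabla z|^2}{W}\le s\int(|\nabla\chi|+\chi f)\le Cs^2.$$
Put $R=(\operatorname{dist}(\cdot,P)^2+(z-z_0)^2)^{1/2}$. In the metric $d\omega^2+dz^2$, the function $R$ is $1$-Lipschitz, and we have just shown that $\{R<s\}$ has area at most $Cs^2$. Also $R\to0$ at $P$.

Let $\zeta_t$ equal $0$ for $R\le t^2$, equal $1$ for $R\ge t$, and be linear in $\log R$ in between. Do this at both ends. Then $\zeta_t$ vanishes near the ends. By the area bound and the conformal invariance of the Dirichlet integral,
$$\int_S|\nabla_S\zeta_t|^2\le C/|\log t|\to0\qquad(t\to0).$$

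**The Liouville argument.** Let $\tau\perp n$ be a constant vector. By (10), $\rho$ and $\rho\,v\cdot\tau$ solve the same linear equation. Hence
$$\operatorname{div}_S\big(\rho^2\nabla_S(v\cdot\tau)\big)=0.$$
By Lemma 10, $v\cdot\tau$ extends evenly and smoothly across each face. So its conormal derivative vanishes there.

For $k>v_\infty\cdot\tau$ put $q=(v\cdot\tau-k)^+$. By Theorem 1(a), $q$ vanishes near $\partial D$. Near the ends, $\rho q$ is bounded, because $\rho\le1/\sinh z$ and $\rho|v|=\sqrt{1+\rho^2}$. Testing with $\zeta_t^2q$ gives
$$\int_S\zeta_t^2\rho^2|\nabla_Sq|^2\le4\int_S\rho^2q^2|\nabla_S\zeta_t|^2\to0.$$
Since $D\setminus K$ is connected, $q\equiv0$. As $\tau$ and $k$ were arbitrary, $v-v_\infty$ is everywhere parallel to $n$.

Thus $\Phi-v_\infty\cdot x$ is locally a function of $n\cdot x$ alone. It is smooth and homogeneous of degree one, so its gradient is constant on the cone over $D\setminus K$. By Theorem 1(a) this constant is zero. This contradicts the slip condition $v\cdot n=0$.

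For the delta wing, uniqueness makes $w$ even in $x_2$. So the conclusion holds at both ends. ∎

## 7. Proof of Proposition 4

Let $\delta$ be the length of the removed arc, and suppose that an admissible flow exists. Choose a cutoff $0\le\chi\le1$ that vanishes near the closure of that arc, equals $1$ outside a disc of radius $2\delta$, and satisfies $\int|\nabla\chi|\le C\delta$.

For $t>0$ put $y_t=\min\{(u-1)/t,1\}$. By Lemma 6, $\mathbf 1_B\chi y_t$ is a valid test function in (2). Since $F_u\ge0$, $|F_\xi|\le1$ and $F_\xi\cdot\xi+(u-1)F_u\ge F$, we obtain
$$\frac1t\int_{B\cap\{y_t<1\}}\chi F\le C\delta.$$
Let $B'$ be the concentric disc of half the radius, so that $\chi=1$ on $B'$ for small $\delta$. Since $F\ge\max\{|\nabla u|,u-1\}$,
$$\int_{B'}|\nabla y_t|\le C\delta,\qquad\int_{B'\cap\{y_t<1\}}y_t\le C\delta,\tag{11}$$
with $C$ independent of $t$ and of the flow.

Because $1<u<\infty$, the mean of $y_t$ on $B'$ passes continuously from $1$ to $0$ as $t$ runs from $0$ to $\infty$. Choose $t$ so that the mean is $\frac12$.

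By Poincaré's inequality and the first bound in (11), we have $\frac14\le y_t\le\frac34$ on $B'$ outside a set of area $O(\delta)$. For small $\delta$ this contradicts the second bound. ∎
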